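\documentclass{article}

\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\Symp{\mathrm{Symp}}
\def\SSymp{\mathrm{SSymp}}
\def\Ham{\mathrm{Ham}}
\def\Flux{\mathrm{Flux}}
\def\Per{\mathrm{Per}}
\def\vol{\mathrm{vol}}
\def\pr{\mathrm{pr}}
\def\fb{\mathfrak b}
\def\bG{\mathbf G}
\def\bH{\mathbf H}
\def\cX{\mathcal X}
\def\wt{\widetilde}
\def\ov{\overline}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\qed{\hfill$\square$}

\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

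\begin{center}
{\Large\bf Periods of the Neretin cocycle\\[3pt]
on groups of symplectomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small We express the periods of Neretin's cocycle on the group of
symplectomorphisms of an arbitrary symplectic manifold as characteristic
numbers of symplectic fibrations over surfaces. This gives a necessary and
sufficient condition for the central extension to be trivial. We decide
triviality for all two-dimensional surfaces, for all linear symplectic tori,
and for compact irreducible quotients of bounded symmetric domains.
The extension is nontrivial for small blow-ups of every closed symplectic
manifold of dimension $\ge4$.}

\section{Formulation of results}

Neretin \cite{Ner} defined a canonical central extension of the group of
symplectomorphisms. He proved that it is nontrivial for surfaces of genus
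$\ge3$ (in measurable cohomology) and for the standard tori of dimension $\ge6$.
Here we compute its cohomology class for every symplectic manifold, and obtain
complete answers in both of his families. Earlier work is compared in
Subsection \ref{ss:discussion}.

\punct{Preliminaries. The cocycle and its periods.}
Let $(M,\omega)$ be a connected $2n$-dimensional symplectic manifold without
boundary, compact or not. As in \cite{Ner}, we write $\Symp(M)$ for the group of
compactly supported symplectomorphisms, $\SSymp(M)$ for its identity component,
and $\SSymp^\sim(M)$ for the universal covering of the latter.
Let $\Ham^\sim(M)$ be the group of compactly supported Hamiltonian isotopies,
up to homotopy through such isotopies with fixed ends. It is the kernel of
$\Flux:\SSymp^\sim(M)\to H^1_c(M,\R)$.

For a linear symplectic map $h$ between Hermitian spaces, let $\Phi(h)$ be its
complex-linear part. It is invertible, so
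$u(h)=\det\Phi(h)/|\det\Phi(h)|$ is a unitary map between the determinant lines.
The {\it Berezin cocycle} is
$$
c(h_1,h_2)=\mathrm{Im}\,\mathrm{tr}\ln
\bigl[\Phi(h_1)^{-1}\Phi(h_1h_2)\Phi(h_2)^{-1}\bigr].
$$
By \cite[Theorem 2.1]{Ner}, this is a smooth bounded 2-cocycle. It vanishes when
one argument is unitary, it does not change when $h_1$ is multiplied on the left
by a unitary map, and
\begin{equation}
u(h_1h_2)=e^{ic(h_1,h_2)}u(h_1)u(h_2).
\label{eq:u}
\end{equation}
Choose a compatible almost complex structure $J$ on $M$. Neretin's cocycle on
$\Symp(M)$ is
$$
C(g,h)=\int_M c\bigl(g'(hx),h'(x)\bigr)\,\frac{\omega^n}{n!}.
$$
Its class does not depend on $J$. We call $C$ {\it trivial} if
$C(g,h)=\Gamma(gh)-\Gamma(g)-\Gamma(h)$ for some function $\Gamma$, a
{\it trivializer}. No regularity is required of $\Gamma$, so our nontriviality
statements hold in measurable cohomology as well.

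The {\it group of periods} $\Per(M)\subset\R$ is the set of values of $C$ on
$H_2(\Symp(M),\Z)$, the homology of the abstract group. By the universal
coefficient theorem, $C$ is trivial modulo a subgroup $\Lambda\subset\R$ if and
only if $\Per(M)\subset\Lambda$. In particular, $C$ is trivial if and only if
$\Per(M)=0$.

\punct{Fibrations. The main theorem.}
By a {\it fibration} we mean a smooth bundle $E\to\Sigma$ over a closed connected
oriented surface, with fibre $M$ and structure group $\Symp(M)$, together with a
closed 2-form $\Omega$ on $E$ that restricts to $\omega$ on the fibres.
Let $\rho_E$ be a first Chern form of the vertical tangent bundle $T^vE$.

If $M$ is noncompact, we require the transition functions to be supported in a
compact set $Q\subset M$. We also require that on $\Sigma\times(M\setminus Q)$
the form $\Omega$, and the complex structure and connection defining $\rho_E$,
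be pulled back from $M$. Then the numbers
$$
V(E)=\int_E\Omega^{n+1},\qquad K(E)=\int_E\rho_E\wedge\Omega^n
$$
are defined for every $M$. For closed $M$ put
$$
\mu=\frac{\int_Mc_1(M)\,\omega^{n-1}}{\int_M\omega^n},\qquad
F(E)=K(E)-\frac{n\mu}{n+1}\,V(E).
$$

\begin{theorem}\label{th:main}
a) For every $M$,
$$
\Per(M)=\Bigl\{\frac{2\pi}{n!}K(E):\ E\text{ is a fibration with }V(E)=0\Bigr\}.
$$

b) If $M$ is closed, then $\Per(M)$ is the set of numbers $\frac{2\pi}{n!}F(E)$,
where $E$ ranges over all fibrations. Thus $C$ is trivial if and only if
$F(E)=0$ for all $E$.
\end{theorem}

For closed $M$ this condition is topological. Indeed, $F(E)$ depends on $\Omega$
only through its class, and by Thurston's construction every class in
$H^2(E,\R)$ that restricts to $[\omega]$ contains a suitable form
\cite[Chapter 6]{MS}.

\punct{The identity component.}
Define skew-symmetric forms on $H^1_c(M,\R)$ by
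$$
p(\alpha,\beta)=n\int_M\alpha\,\beta\,\omega^{n-1},\qquad
q(\alpha,\beta)=(n-1)\int_M\alpha\,\beta\,c_1(M)\,\omega^{n-2},
$$
where $q=0$ if $n=1$. For closed $M$ put $\fb=n(\mu p-q)$.

\begin{theorem}\label{th:identity}
a) Let $M$ be closed. On $\SSymp^\sim(M)$ the cocycle $C$ is cohomologous to
$\frac{\pi}{n!}\fb(\Flux\,g,\Flux\,h)$. It is trivial on this group if and only
if $\fb=0$. If $\fb\ne0$, then $\Per(M)=\R$.

b) Let $M$ be noncompact. Then $C$ is trivial on $\SSymp^\sim(M)$ if and only if
$q=\kappa p$ for some $\kappa\in\R$.
\end{theorem}

This replaces the sufficient condition $c_1(M)=0$ of
\cite[Proposition 1.3]{Ner} by a necessary and sufficient one.

\punct{Surfaces and tori.}
The genus of a noncompact surface is the supremum of the genera of its compact
subsurfaces.

\begin{theorem}\label{th:surfaces}
Let $M$ be any connected surface with an area form. If the genus is $0$ or $1$,
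then $C$ has a continuous trivializer. If the genus is $\ge2$ (possibly infinite),
then $\Per(M)=\R$, so $C$ is nontrivial modulo every proper subgroup of $\R$.
\end{theorem}

Now equip $\T^{2n}=\R^{2n}/\Z^{2n}$ with an arbitrary constant symplectic form.
Write $\omega=\sum t_j\omega_j$, where the forms $\omega_j$ are rational and the
numbers $t_j$ are linearly independent over $\Q$. Let $\bG$ be the algebraic
$\Q$-group of linear maps preserving all $\omega_j$. Then $\bG(\R)$ lies in
$\Sp(\omega)\simeq\Sp(2n,\R)$, and the action on $H_1(\T^{2n},\Z)$ gives a split
surjection
$$
A:\Symp(\T^{2n})\to\bG(\Z).
$$

\begin{theorem}\label{th:tori}
a) In $H^2(\Symp(\T^{2n}),\R)$ we have $[C]=\vol(\T^{2n})\cdot A^*[c]$.

b) The cocycle $C$ is nontrivial if and only if $\bG$ contains a connected almost
$\Q$-simple $\Q$-subgroup $\bH$ such that $\bH$ is not isogenous over $\Q$ to
$\SL_2$ and the map $\pi_1(\bH(\R)^0)\to\pi_1(\Sp(\omega))=\Z$ is nonzero.
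\end{theorem}

\begin{corollary}\label{cor:tori}
If $\omega$ is a multiple of a rational form, then $C$ is nontrivial exactly for
$n\ge2$. For a product of two-dimensional tori, $C$ is nontrivial if and only if
two of the factors have commensurable areas.
\end{corollary}

\punct{Two further classes of manifolds.}

\begin{theorem}\label{th:symmetric}
Let $D$ be a bounded symmetric domain with its Bergman form. Let $M=\Pi\backslash D$,
where $\Pi\subset\mathrm{Aut}(D)^0$ is a torsion-free cocompact irreducible lattice.
Then $C$ is trivial on $\Symp(M)$ if and only if $b_1(M)=0$.
\end{theorem}

\begin{theorem}\label{th:blowup}
Let $N$ be any closed symplectic manifold of dimension $\ge4$. Let $N_\epsilon$ be
its one-point blow-up in a fixed Darboux chart, where $\epsilon$ is the area of a
line in the exceptional divisor. Then $C$ is nontrivial on $\Symp(N_\epsilon)$
for all sufficiently small $\epsilon>0$.
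\end{theorem}

\punct{Some discussion.}\label{ss:discussion}

a) Up to a constant factor, $c$ is the K\"ahler area of a geodesic triangle in the
Siegel space, see \cite{DG}. Hence $C$ is proportional to the cocycle of Reznikov
\cite{Rez}, who proved nontriviality for tori of high dimension and for a
component of a representation variety. Shelukhin \cite{She} trivialized this
cocycle on $\Ham^\sim(M)$ for closed $M$. On Hamiltonian loops his trivializer
is the invariant $I_{c_1}$, which is our $F$ for fibrations over the sphere.
Theorem \ref{th:main} extends this to the whole group $\Symp(M)$ and to
noncompact manifolds.

b) The closest results are due to Kawasaki, Kimura, Maruyama, Matsushita and
Mimura, and concern the identity component for closed $M$. In \cite{K1} they
proved nontriviality for closed surfaces of genus $\ge2$, for products with such
surfaces, and for certain blow-ups of tori. So the closed case of genus $\ge2$ in
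Theorem \ref{th:surfaces} is essentially theirs. In \cite{K2} they proved that the
class vanishes on $\SSymp(M)$ if and only if $I_{c_1}$ and a certain bilinear form
both vanish. That form is defined by a limit, and they computed it for products of
surfaces and for some blow-ups of tori. We show in Subsection \ref{ss:identity}
that it is always our $\fb$, up to normalization. An infinitesimal relative of
Theorem \ref{th:identity}.a is the non-equivariance cocycle of Diez and Ratiu
\cite{DR}.

c) The use of perfectness to make a bundle flat goes back to Mather and Thurston.
For area-preserving maps it appears in Kotschick and Morita \cite{KM}; see also
\cite{McD} on closed extensions of $\omega$. For a polarized family over a curve,
$-(n+1)F$ is the degree of the CM line bundle, compare \cite{FS}. Fibrewise
blow-ups were used to study $\Symp$ in \cite{McD2}. The triviality statements in
Theorems \ref{th:tori} and \ref{th:symmetric} need control of all
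symplectomorphisms, although the mapping class groups are not known in general.
We get it from the theorems on exact Lagrangians in cotangent bundles.

d) The relation between $C$ and Harer's extension of the mapping class group was
left open in \cite[1.6.b]{Ner}. It is given in Subsection \ref{ss:harer}.

e) Theorem \ref{th:main} is an exact criterion, but applying it requires
information on fibrations. For instance, we do not decide the case of
$\mathbb{CP}^n$ with $n\ge3$. Outside Theorem \ref{th:surfaces}, we make no claim
about the regularity of trivializers.

\punct{Structure of the paper.}
Theorems \ref{th:main}, \ref{th:identity} and \ref{th:blowup} are proved in
Section 2. Section 3 treats surfaces. Section 4 treats tori and quotients of
symmetric domains.

\section{Periods and fibrations}

Fix a unitary connection $\nabla^0$ on the line bundle $L=\Lambda^n(TM,J)$, and let
$\rho$ be its Chern form. Two choices of $\rho_E$ differ by $d\alpha$, where
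$\alpha$ is pulled back from $M$ outside a compact set. Then $\alpha\wedge\Omega^n$
has compact support, so $K(E)$ does not depend on the choice. The numbers $V$ and
$K$ are also unchanged under pull-back by a map of degree one between bases.

\punct{Flat fibrations.}
The $\Omega$-orthogonal complement to the fibres is a connection whose parallel
transport is symplectic. Call a fibration {\it flat} if $\Omega^{n+1}=0$
identically. In this case the connection is $\ker\Omega$, which is integrable
because $\Omega$ is closed. So the flat fibrations are exactly the quotients
$$
E_\varrho=(\wt\Sigma\times M,\omega)/\pi_1(\Sigma),\qquad
\varrho:\pi_1(\Sigma)\to\Symp(M).
$$
Every class in the second homology of a group has the form $\varrho_*[\Sigma]$,
where $\Sigma$ has positive genus.

\begin{proposition}\label{pr:flat}
$\displaystyle\langle C,\varrho_*[\Sigma]\rangle=\frac{2\pi}{n!}K(E_\varrho)$.
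\end{proposition}

{\sc Proof.} For the sphere both sides vanish, so let $\wt\Sigma$ be contractible.
Write $g_\gamma=\varrho(\gamma)$. The group $\pi_1(\Sigma)$ acts on points $z=(s,x)$
of $\wt\Sigma\times M$ by $\gamma z=(\gamma s,g_\gamma x)$.

The complex structure on $T^vE_\varrho$ lifts to an invariant family $J_s$ on $M$.
Let $j_z$ be the identity map of $T_xM$, regarded as a map of Hermitian spaces
$(T_xM,J)\to(T_xM,J_s)$. The maps $u(j_z)$ identify the pull-back of $L$ with the
lift of $\Lambda^nT^vE_\varrho$. The connection defining $\rho_E$ becomes
$\nabla^0-i\alpha$, where $\alpha$ is a real 1-form on $\wt\Sigma\times M$,
compactly supported along $M$. Thus $2\pi\rho_E=2\pi\rho+d\alpha$.

The map $k=j_{\gamma z}\,g_\gamma'(x)\,j_z^{-1}$ is unitary. By (\ref{eq:u}),
$\gamma$ acts on the pull-back of $L$ as
$$
u(j_{\gamma z})^{-1}u(k)u(j_z)=e^{ib_\gamma(z)}u(g_\gamma'(x)),\qquad
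b_\gamma(z):=c\bigl(j_{\gamma z},g'_\gamma(x)\bigr).
$$
Invariance of the connection gives
\begin{equation}
\gamma^*\alpha-\alpha=db_\gamma+(\text{a form pulled back from }M).
\label{eq:alpha}
\end{equation}
Apply the cocycle identity for $c$ to $j_{\gamma\delta z}$, $g'_\gamma(g_\delta x)$,
$g'_\delta(x)$. The product of the first two maps is $j_{\delta z}$ multiplied on
the left by a unitary map. Hence
\begin{equation}
b_\gamma(\delta z)+b_\delta(z)-b_{\gamma\delta}(z)=
c\bigl(g'_\gamma(g_\delta x),g'_\delta(x)\bigr).
\label{eq:b}
\end{equation}

Integrate along $M$. We get a 1-form $\beta=\int_M\alpha\wedge\omega^n/n!$ and
functions $B_\gamma=\int_Mb_\gamma\,\omega^n/n!$ on $\wt\Sigma$. The form
$\theta=d\beta$ descends to $\Sigma$, and
$\int_\Sigma\theta=\frac{2\pi}{n!}K(E_\varrho)$. By (\ref{eq:alpha}) and (\ref{eq:b}),
$$
\gamma^*\beta-\beta=dB_\gamma,\qquad
B_\gamma(\delta s)+B_\delta(s)-B_{\gamma\delta}(s)=C(g_\gamma,g_\delta).
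$$
Fix $s_0\in\wt\Sigma$ and paths $l_\gamma$ from $s_0$ to $\gamma s_0$. The class of
$\theta$ in $H^2(\pi_1(\Sigma),\R)$ is given by its integrals over triangles with
boundary $l_\gamma+\gamma l_\delta-l_{\gamma\delta}$. By the Stokes formula and the
last two identities, such an integral equals
$$
C(g_\gamma,g_\delta)+f(\gamma)+f(\delta)-f(\gamma\delta),\qquad
f(\gamma):=\int_{l_\gamma}\beta-B_\gamma(s_0).
$$
So $[\theta]=\varrho^*[C]$. \qed

\punct{Making a fibration flat.}
Call a Hamiltonian {\it normalized} if it has zero mean (for closed $M$) or compact
support (for noncompact $M$). We use Banyaga's theorem \cite{Ban} in the following
form. For closed $M$ the group $\Ham^\sim(M)$ is perfect. For noncompact $M$ its
commutator subgroup is the kernel of the Calabi homomorphism
$\int_0^1\!\int_MH_t\,\omega^n\,dt$.

\begin{proposition}\label{pr:flatten}
If $V(E)=0$, then there is a flat fibration $E'$ with $K(E')=K(E)$. If $E$ is a
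product as a bundle, then the monodromy of $E'$ can be lifted to $\SSymp^\sim(M)$.
\end{proposition}

{\sc Proof.} We start with a computation. Let $S$ be a compact oriented surface
with boundary $\R/\Z$. Let $\eta$ be a 1-form on $S$ with values in $C_c^\infty(M)$,
equal to $H_t\,dt$ on the boundary. The form $\eta\wedge d\eta$ vanishes on
$\partial S\times M$, so the Stokes formula gives
\begin{align}
\int_{S\times M}(\omega+d\eta)^{n+1}&=(n+1)\int_0^1\!\!\int_MH_t\,\omega^n\,dt,
\label{eq:stokes1}\\
\int_{S\times M}\rho\wedge(\omega+d\eta)^n&=
n\int_0^1\!\!\int_MH_t\,\rho\wedge\omega^{n-1}\,dt.
\label{eq:stokes2}
\end{align}
Parallel transport along the boundary is the flow of $X_{H_t}$, where
$\iota_{X_H}\omega=dH$.

\smallskip

{\it Step 1. Concentrating the curvature.}
Choose a closed disc $\Delta\subset\Sigma$. Its complement retracts onto a bouquet
of circles. So there is a smooth map $\Sigma\to\Sigma$, homotopic to the identity,
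whose rank is $\le1$ outside a smaller concentric disc. Pulling $E$ back, we may
assume that $\Omega^{n+1}=0$ outside that smaller disc.

Take polar coordinates $(r,t)$ on $\Delta$, with $t\in\R/\Z$, and trivialize $E$
over $\Delta$ by radial parallel transport. Then $\iota_{\partial_r}\Omega$ is a
multiple of $dt$. The radial homotopy formula gives $\Omega=\omega+d\eta$, with
$\eta$ as above. Near $\partial\Delta$ we have $\iota_{\partial_r}\Omega=0$, so there
$\eta=H_t\,dt$ with $H_t$ independent of $r$.

Since $V(E)=0$, formula (\ref{eq:stokes1}) gives
$\int_0^1\!\int_MH_t\,\omega^n\,dt=0$. For closed $M$ we can therefore normalize all
$H_t$ by subtracting from $\eta$ the differential of a function on $\Delta$.
This does not change $\Omega$. In either case, Banyaga's theorem shows that the
flow $\phi_t$ of $H_t$ represents a product of $m$ commutators in $\Ham^\sim(M)$,
for some $m\ge1$.

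\smallskip

{\it Step 2. A flat filling with the right holonomy.}
Let $S_0$ be a surface of genus $m$ with one boundary circle. Collapse it smoothly
onto a bouquet of $2m$ circles, by a map that is independent of the normal
coordinate near the boundary. On these circles put the forms $U_{i,t}\,dt$, where
the $U_{i,t}$ are normalized Hamiltonians that vanish near $t=0,1$ and generate the
entries of our commutators. Let $\eta^0$ be the pull-back to $S_0$.

The collapsing map has rank $\le1$, so $(\omega+d\eta^0)^{n+1}=0$. Near the boundary
$\eta^0=H^0_t\,dt$. With the entries assigned in the appropriate order, the flow
$\phi^0_t$ of $H^0_t$ represents the same element of $\Ham^\sim(M)$ as $\phi_t$.

\smallskip

{\it Step 3. Matching the boundary forms.}
Both Hamiltonians are 1-periodic in $t$, and $\phi_1=\phi_1^0$. Hence
$\psi_t=\phi_t(\phi_t^0)^{-1}$ is a smooth contractible Hamiltonian loop. Choose a
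smooth family $\psi_{s,t}$ of based Hamiltonian loops that is equal to the identity
near $s=0$ and to $\psi_t$ near $s=1$. Put $\phi_{s,t}=\psi_{s,t}\phi_t^0$.
Let $H_{s,t}$ and $P_{s,t}$ be the normalized Hamiltonians of its derivatives in
$t$ and in $s$. They are 1-periodic in $t$.

On the annulus $[0,1]\times\R/\Z$ take $\eta^1=H_{s,t}\,dt+P_{s,t}\,ds$. The connection
of $\omega+d\eta^1$ is integrable, with leaves $(s,t)\mapsto\phi_{s,t}(x)$. So the
value of $\omega+d\eta^1$ on the horizontal lifts of $\partial_s,\partial_t$ is
constant on each fibre. This value is $\partial_sH-\partial_tP$ plus a Poisson bracket
of $H$ and $P$. It is a normalized function, and hence it is zero. Thus
$(\omega+d\eta^1)^{n+1}=0$.

Attach the annulus to $S_0$. We obtain a surface $S$ and a form $\eta'$ such that
$(\omega+d\eta')^{n+1}=0$ and $\eta'=H_t\,dt$ near $\partial S$.

\smallskip

{\it Step 4. Gluing.}
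Replace $(\Delta\times M,\omega+d\eta)$ in $E$ by $(S\times M,\omega+d\eta')$. The result
$E'$ is flat. Choose the Chern forms equal to $\rho$ on these two pieces and equal
to each other elsewhere. Then (\ref{eq:stokes2}) gives $K(E')=K(E)$.

As a bundle, $E'$ is the pull-back of $E$ under a map collapsing $S$ onto $\Delta$.
If $E$ is a product, then so is $E'$, and parallel transport in a global
trivialization lifts the monodromy to $\SSymp^\sim(M)$. \qed

\punct{Proof of Theorem \ref{th:main}.}
A flat fibration has $V=0$. So Proposition \ref{pr:flat} gives one inclusion in a),
and Propositions \ref{pr:flat} and \ref{pr:flatten} together give the other.

Let $M$ be closed. Add to $\Omega$ the pull-back of a form of total area $\tau$ on
$\Sigma$. This adds $(n+1)\tau\int_M\omega^n$ to $V$ and $n\mu\tau\int_M\omega^n$ to $K$.
Thus $F$ is unchanged, and we can arrange $V=0$. Then $F=K$, and b) follows. \qed

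\punct{Proof of Theorem \ref{th:identity}.}\label{ss:identity}
Consider a fibration whose underlying bundle is $\Sigma\times M$. Let $x_i,y_i$ be a
symplectic basis of $H^1(\Sigma,\R)$. By the K\"unneth formula, the class of
$\Omega-\omega$ in $H^2_c(\Sigma\times M,\R)$ is
$$
\xi=\sum_i(x_i\alpha_i+y_i\beta_i),\qquad \alpha_i,\beta_i\in H_c^1(M,\R),
$$
plus, if $M$ is closed, a class from $\Sigma$. All such classes occur. If the last
term is absent, expanding the powers of $\omega+\xi$ gives
\begin{equation}
V=-(n+1)\sum_ip(\alpha_i,\beta_i),\qquad K=-n\sum_iq(\alpha_i,\beta_i).
\label{eq:product}
\end{equation}
For closed $M$ it follows that $F=\sum_i\fb(\alpha_i,\beta_i)$, whether or not the last
term is present.

A homomorphism $\pi_1(\Sigma)\to\SSymp^\sim(M)$ gives a flat fibration that is a
product as a bundle, because $\SSymp^\sim(M)$ is simply connected. By Propositions
\ref{pr:flat} and \ref{pr:flatten}, the periods of $C$ on $\SSymp^\sim(M)$ are therefore
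exactly the numbers $\frac{2\pi}{n!}K$ for product fibrations with $V=0$.

For noncompact $M$, these all vanish if and only if $\ker p\subset\ker q$, where $p,q$
are regarded as linear functionals on $\Lambda^2H^1_c(M,\R)$. This proves b).

For closed $M$, the periods form the group generated by the values of
$\frac{2\pi}{n!}\fb$. This group is $0$ if $\fb=0$ and $\R$ otherwise. For a flat product
fibration, $\xi$ is a homomorphism $\pi_1(\Sigma)\to H^1(M,\R)$. Up to sign it is the flux
of the monodromy, since both are computed by integrating $\Omega$ over products of a
loop in $\Sigma$ and a loop in $M$. So the cocycle $\fb(\Flux\,g,\Flux\,h)$ takes the
value $2\sum\fb(\alpha_i,\beta_i)=2F$ on $[\Sigma]$. Thus the two cocycles in a) have
the same value on every cycle, and they are cohomologous. \qed

\smallskip

{\sc Remark.} By a), there is a function $\Gamma$ on $\SSymp^\sim(M)$ with
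$$
\Gamma(gh)-\Gamma(g)-\Gamma(h)=C(g,h)-\tfrac{\pi}{n!}\fb(\Flux\,g,\Flux\,h).
$$
The perfect group $\Ham^\sim(M)$ has only one trivializer of $C$. So there $\Gamma$ is,
up to a universal factor and a bounded error, Shelukhin's quasimorphism. Compare
$\Gamma(gh)$ with $\Gamma(hg)$, using $gh=[g,h]hg$ and the boundedness of $C$. We get
$$
\Gamma([g,h])=-\tfrac{2\pi}{n!}\fb(\Flux\,g,\Flux\,h)+O(1),
$$
uniformly in $g,h$. This property characterizes the form of \cite[Theorem A]{K2}.
Hence that form is a universal nonzero multiple of $\fb$.

\punct{Proof of Theorem \ref{th:blowup}.}
Choose a map $f:\Sigma\to N$ through the centre of the blow-up with
$w:=\int_\Sigma f^*\omega\ne0$. Moser's argument with parameters gives a smooth family
of symplectic embeddings into $N$ of small balls in the Hermitian spaces $T_{f(s)}N$,
centred at the points $f(s)$. The local model of the blow-up is
$\mathrm U(n)$-invariant. So for small $\epsilon$ we can blow up the fibre
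$\{s\}\times N$ at $f(s)$ for all $s$ at once. By Moser's theorem, the result is a
bundle $E\to\Sigma$ with structure group $\Symp(N_\epsilon)$. Its smooth type does not
depend on $\epsilon$.

Let $P:E\to N$ be the blow-down map followed by the projection. Let $e$ be the class
dual to the exceptional divisor $\mathbb P(f^*TN)$. Then
$$
c_1(T^vE)=P^*c_1(N)-(n-1)e,
$$
and we can take $[\Omega]=P^*[\omega]-\epsilon e$. The map $P$ sends the exceptional divisor
to $f(\Sigma)$, so $e\cdot P^*y=0$ whenever $\deg y\ge4$. Also
$\int_Ee^nP^*[\omega]=(-1)^{n-1}w$, and $H^{2n+2}(N)=0$. Therefore
$$
V(E)=O(\epsilon^n),\qquad K(E)=-n(n-1)\,w\,\epsilon^{n-1}+O(\epsilon^n).
$$
The constant $\mu$ of $N_\epsilon$ stays bounded as $\epsilon\to0$. Hence $F(E)\ne0$ for
small $\epsilon$, and Theorem \ref{th:main}.b applies. \qed

\section{Two-dimensional surfaces}

Here we prove Theorem \ref{th:surfaces}. Thus $n=1$ and $q=0$.

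\punct{Genus at least two.}
If $M$ is closed, then $\fb=\mu p\ne0$, and Theorem \ref{th:identity}.a gives
$\Per(M)=\R$. For noncompact $M$ the cocycle is trivial on $\SSymp^\sim(M)$, so we must
use other components of the group.

Choose a compact subsurface $W\subset M$ of genus two with one boundary circle.
Its interior contains a subsurface $Y$ of genus one whose boundary consists of two
curves $z,z'$, each nonseparating in $W$. Orient them so that $\partial Y=z-z'$.
There is a diffeomorphism $f$, supported in the interior of $W$, that takes $z$ to $z'$
with their orientations. We can make it area-preserving near $z$. Since $W\setminus z$
is connected, Moser's theorem then allows us to take $f\in\Symp(M)$.

Let $N=([0,1]\times M)/\bigl((1,x)\sim(0,fx)\bigr)$ be the mapping torus, with the closed
form $\omega_N$ induced by $\omega$. The chain
$$
Z=[0,1]\times z+\{0\}\times Y
$$
is a 2-cycle in $N$. The vector field tangent to $z$ is a nowhere zero section of $T^vN$
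over the cylinder, and it is tangent to $\partial Y$. By the Poincar\'e--Hopf theorem,
$$
\langle c_1(T^vN),Z\rangle=\chi(Y)=-2.
$$
Let $\zeta$ be a compactly supported closed 1-form on $N$ that is Poincar\'e dual to $Z$.
For $\tau\in\R$ consider the following fibration over a torus:
$$
E_1=(\R/\Z)\times N,\qquad \Omega=\omega_N+\tau\,ds\wedge\zeta,
$$
where $s$ is the coordinate on $\R/\Z$. Taking the Chern form pulled back from $N$, we get
$K(E_1)=\pm2\tau$.

Since $M$ has positive genus, $p\ne0$. By (\ref{eq:product}), there is a product fibration
$E_2$ with $K(E_2)=0$ and $V(E_2)=-V(E_1)$. Pull back each $E_i$ by a map of degree one that
is constant on a disc $\Delta$. Over that disc it becomes $(\Delta\times M,\omega)$, so we can
form the fibre connected sum $E$. The numbers $V$ and $K$ add. Hence $V(E)=0$ and
$K(E)=\pm2\tau$, and Theorem \ref{th:main} gives $\Per(M)=\R$.

\punct{Genus at most one.}
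A change of $J$ changes $C$ by the coboundary of a continuous function, so we may choose
$J$ as we like. We use the description of the groups of diffeomorphisms of the sphere and
of the torus up to homotopy \cite{EE}, together with Moser's theorem.

\smallskip

{\it The sphere.} We follow the construction of Py \cite{Py}. Choose a unitary connection on
$L$ whose curvature is a constant multiple of $\omega$. Prequantization of normalized
Hamiltonians gives an action $g\mapsto\check g$ of $\Ham^\sim(S^2)$ on $L$. This group and
$S^2$ are simply connected. Hence $u(g'(x))=e^{i\vartheta_g(x)}\check g$ for a unique continuous
function $\vartheta$ that vanishes at the unit. By (\ref{eq:u}) and continuity,
$$
\vartheta_{gh}-\vartheta_g\circ h-\vartheta_h=c(g'\circ h,h').
$$
So $\Gamma(g)=\int\vartheta_g\,\omega$ is a trivializer on $\Ham^\sim(S^2)$. The group $\Symp(S^2)$
is connected, with fundamental group $\Z/2$. On this $\Z/2$ the function $\Gamma$ is a
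homomorphism to $\R$, hence zero. Thus $\Gamma$ descends to $\Symp(S^2)$.

\smallskip

{\it The torus.} Take $\omega$ and $J$ constant. The group $\Symp(\T^2)$ deformation retracts
onto its affine subgroup. Let $A_g\in\SL(2,\Z)$ be the action of $g$ on homology. Then
$u(g'(x))/u(A_g)$ has a unique continuous argument $\vartheta_g(x)$ that vanishes for affine $g$.
We have
$$
\vartheta_{gh}-\vartheta_g\circ h-\vartheta_h=c(g'\circ h,h')-c(A_g,A_h),
$$
because the difference of the two sides is continuous, lies in $2\pi\Z$, and vanishes for affine
$g,h$. Integrate this identity and use $H^2(\SL(2,\Z),\R)=0$. We obtain a continuous trivializer.

\smallskip

{\it Noncompact surfaces.} By the classification of surfaces \cite{Ric}, $M$ has a smooth
orientation-preserving embedding in $\T^2$. It need not preserve area. Take $J$ and a
trivialization of $L$ from the flat torus. Each $g\in\Symp(M)$ extends by the identity to a
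diffeomorphism of $\T^2$. In the complex coordinate $z$ of the torus, $u(g')$ is the phase of the
nowhere zero function $\partial g/\partial z$. The extension is isotopic to a linear map, so this
phase has a smooth argument $\vartheta_g$. The form $d\vartheta_g$ is uniquely defined and has compact
support in $M$.

Choose $\lambda$ with $d\lambda=\omega$, and put
$$
\Gamma(g)=\int_M\lambda\wedge d\vartheta_g.
$$
This function is continuous. By (\ref{eq:u}),
$d\vartheta_{gh}=d\,c(g'\circ h,h')+h^*d\vartheta_g+d\vartheta_h$. Hence
$$
\Gamma(gh)-\Gamma(g)-\Gamma(h)=
C(g,h)+\int_M\bigl((h^{-1})^*\lambda-\lambda\bigr)\wedge d\vartheta_g.
$$
The form in brackets is closed and compactly supported, so the last integral is zero.
Theorem \ref{th:surfaces} is proved. \qed

\punct{Relation with Harer's extension.}\label{ss:harer}
Let $M$ be closed of genus $\ge2$. On a flat fibration put $e=c_1(T^vE)$ and $x=[\Omega]-e/\mu$.
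Since $[\Omega]^2=0$, Proposition \ref{pr:flat} gives
$$
\langle C,\varrho_*[\Sigma]\rangle=\frac{\pi}{\mu}\int_Ee^2-\pi\mu\int_Ex^2.
$$
The first integral is the first Miller--Morita--Mumford class. For genus $\ge3$ it is a nonzero
multiple of the class of Harer's extension \cite{Har}. The class $x$ vanishes on the fibres and
defines the extended flux of Kotschick and Morita \cite{KM}. Up to normalization, the second
integral is the square of the extended flux with respect to the intersection form.

Thus $C$ is a combination of these two classes. It is not induced from any class of the mapping
class group, because that group is countable and $\Per(M)=\R$.

\section{Tori and quotients of symmetric domains}

\punct{Canonical gradings.}
We use graded Lagrangian submanifolds in the sense of Seidel \cite{Sei}, and Floer cohomology
with coefficients in $\Z/2$. We need two known results.

\smallskip

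{\bf A.} Let $N$ be a closed connected oriented manifold. Every closed connected exact Lagrangian
in $T^*N$ has zero Maslov class (Kragh and Abouzaid \cite[Appendix E]{Kra}). With any grading, it
is isomorphic in the Fukaya category to a shift of the zero section (Abouzaid \cite{Abo}, following
Fukaya--Seidel--Smith \cite{FSS} and Nadler \cite{Nad}).

\smallskip

{\bf B.} Floer cohomology of closed exact Lagrangians in a Liouville domain is unchanged under an
exact codimension zero embedding into another Liouville domain. This follows from the maximum
principle \cite[Lemma 7.2]{AS}.

\smallskip

Let $(X,d\lambda)$ be an exact symplectic manifold, and let $N\subset X$ be a closed connected oriented
Lagrangian with $\lambda|_N=0$. Call $X$ {\it cotangent-like} if it is exhausted by Liouville domains
$X_1\subset X_2\subset\dots$, each of which deformation retracts onto $N$ and has an exact symplectic
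embedding in $T^*N$ that is the identity on $N$.

\begin{lemma}\label{l:grading}
Let $\pi_1(\Sigma)$ act on a cotangent-like manifold $X$ by exact symplectomorphisms, with arbitrary
supports. Let $\cX=(\wt\Sigma\times X)/\pi_1(\Sigma)$. Then $c_1(T^v\cX)=0$ in real cohomology.
\end{lemma}

{\sc Proof.} Since $N\subset X$ is a homotopy equivalence, the bundle of Lagrangian Grassmannians of $X$
has a unique infinite cyclic Maslov covering for which $N$ admits a grading. By uniqueness, the
embeddings $X_k\to T^*N$ respect these coverings.

Let $\Psi$ be an exact symplectomorphism of $X$. The obstruction to lifting $\Psi$ to the covering lies
in $H^1(X,\Z)=H^1(N,\Z)$. It is the Maslov class of $\Psi(N)$, which vanishes by {\bf A}. So $\Psi$ has
lifts, and they differ from each other by shifts.

Fix a grading of $N$. By {\bf A} and {\bf B}, each graded closed connected exact Lagrangian $R\subset X$
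has an integer $d(R)$ such that $d(N)=0$ and
$$
HF^*(R_0,R_1)\simeq H^{*+d(R_1)-d(R_0)}(N,\Z/2).
$$
The graded space on the right determines the difference $d(R_1)-d(R_0)$. The map $\Psi$ embeds each $X_k$
exactly in some $X_l$. So by {\bf B}, a lift $\wt\Psi$ preserves graded Floer cohomology. It follows that
$$
d(\wt\Psi):=d(\wt\Psi R)-d(R)
$$
does not depend on $R$. Hence $d$ is a homomorphism from the group of all lifts to $\Z$, and it takes the
unit shift to $\pm1$.

Thus each $\Psi$ has exactly one lift with $d=0$, and these lifts are compatible with composition.
The action of $\pi_1(\Sigma)$ therefore lifts to the Maslov covering. So the bundle of Lagrangian
Grassmannians of $T^v\cX$ has an infinite cyclic Maslov covering. This implies $2c_1(T^v\cX)=0$,
see \cite[Section 2]{Sei}. \qed

\punct{Proof of Theorem \ref{th:tori}.a.}
Let $X=(\R^{2n}\times\R^{2n})/\Z^{2n}$, where the lattice acts diagonally, with the form
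$(-\omega)\oplus\omega$. We use the classical identification of $X$ with $T^*\T^{2n}$, in which $(x,y)$ is the
covector $\omega(y-x,\cdot)$ at the point $(x+y)/2$. The Liouville form is
$\lambda=\frac12\omega(y-x,dx+dy)$, and $X$ is cotangent-like.

Let $g\in\Symp(\T^{2n})$, and let $\wt g$ be a lift to $\R^{2n}$. For each $v\in\R^{2n}$ the map
\begin{equation}
\Psi:(x,y)\mapsto(A_gx+v,\ \wt gy)
\label{eq:Psi}
\end{equation}
descends to a symplectomorphism of $X$. Adding $w$ to $v$ changes the class of $\Psi^*\lambda-\lambda$ in
$H^1(X,\R)=(\R^{2n})^*$ by $-\omega(w,A_g\,\cdot\,)$. So exactly one $v$ makes $\Psi$ exact. Denote this
map by $\Psi_g$. Changing $\wt g$ by a lattice vector changes $v$ by the same vector, so $\Psi_g$ depends
only on $g$. Exact maps of the form (\ref{eq:Psi}) are closed under composition. By uniqueness,
$g\mapsto\Psi_g$ is a homomorphism.

Given $\varrho:\pi_1(\Sigma)\to\Symp(\T^{2n})$, form $\cX$ from the action $\Psi\circ\varrho$. Let
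$\mathcal V\to\Sigma$ be the flat symplectic vector bundle with monodromy $A\circ\varrho$. The coordinate $y$
defines a map $\pr_2:\cX\to E_\varrho$. Its fibres are $\R^{2n}$, so it is a homotopy equivalence.
By (\ref{eq:Psi}), $T^v\cX$ is the sum of $\pr_2^*T^vE_\varrho$ and the pull-back of $\mathcal V$ with the
opposite symplectic form.

Lemma \ref{l:grading} now shows that $c_1(T^vE_\varrho)$ is the pull-back of $c_1(\mathcal V)$. Hence
$$
K(E_\varrho)=\langle c_1(\mathcal V),[\Sigma]\rangle\int_{\T^{2n}}\omega^n,
$$
and this depends only on $A\circ\varrho$. By Proposition \ref{pr:flat}, $C$ has the same period on $\varrho$ as
on the linear action $A\circ\varrho$. For linear maps and constant $J$ we have $C=\vol(\T^{2n})\,c$. \qed

\punct{Proof of Theorem \ref{th:tori}.b.}
Since $A$ splits, we must decide when $c$ is trivial on $\bG(\Z)$. Restriction to a subgroup of finite index
is injective in real cohomology, so we may pass to such subgroups. For the standard facts on arithmetic
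groups used below, see \cite{PR}.

By \cite[Theorem 2.1]{Ner}, the universal covering of $\Sp(\omega)$ consists of the pairs $(h,x)$ with
$u(h)=e^{ix}$, and
\begin{equation}
x(h_1h_2)=x(h_1)+x(h_2)+c(h_1,h_2)
\label{eq:cover}
\end{equation}
on this covering. Let $\chi:\pi_1(\Sp(\omega))\to2\pi\Z$ be the isomorphism given by $x$.

\smallskip

{\it Suppose that there is no subgroup $\bH$ as in the theorem.}
For a connected Lie group $\mathcal G$ and a homomorphism $\psi:\pi_1(\mathcal G)\to\R$, let $e(\psi)$ be the class
of the central $\R$-extension obtained from the universal covering by means of $\psi$. This class is additive
in $\psi$ and natural in $\mathcal G$. It vanishes for Abelian $\mathcal G$, since $\psi$ then extends to the
covering. By (\ref{eq:cover}), $[c]=e(\chi)$.

Take a Levi $\Q$-subgroup of $\bG^0$. Let $\bH_1,\dots,\bH_r$ be its almost $\Q$-simple factors, and let $\mathbf S$
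be its maximal torus quotient. The $\Q$-morphism
$$
\bG^0\to\mathbf S\times\prod_j\bH_j^{\rm ad}
$$
is a quotient by the unipotent radical followed by an isogeny. So on the identity components of the real
groups it induces an isomorphism of $\pi_1\otimes\R$. Hence the restriction of $[c]$ to $\bG(\R)^0$ is the sum
of the pull-backs of classes $e(\chi_j)$ from the groups $\bH_j^{\rm ad}(\R)^0$. Here $\chi_j$ corresponds to the
restriction of $\chi$ to $\pi_1(\bH_j(\R)^0)$.

By assumption, $\chi_j=0$ unless $\bH_j^{\rm ad}=\mathrm{PGL}_2$. In the latter case the image of
$\bG(\Z)\cap\bG(\R)^0$ lies in an arithmetic subgroup of $\mathrm{PGL}_2(\Q)$. Such a subgroup is virtually free
and has no second real cohomology. So $c$ is trivial on $\bG(\Z)$.

\smallskip

{\it Suppose that $\bH$ exists.}
Replace it by its simply connected algebraic covering, and put $H=\bH(\R)$. The pull-back of $\chi$ to $\pi_1(H)$
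is still nonzero. Then $c$ has no continuous trivializer $\Gamma$ on $H$. Otherwise $x-\Gamma$ would be a nonzero
continuous homomorphism from the universal covering of the semisimple group $H$ to $\R$.

Let $\Pi\subset H$ be a torsion-free arithmetic subgroup that maps into $\bG(\Z)$. It is a lattice in $H$, and it
projects isomorphically onto an irreducible lattice in the product of the noncompact factors. We show that $c$
is nontrivial on $\Pi$.

If the real rank of $H$ is $\ge2$, we use two facts on bounded cohomology. The restriction
$H^2_{cb}(H,\R)\to H^2_b(\Pi,\R)$ to a lattice is injective \cite[Section 8.6]{Mon}. For an irreducible lattice of
higher rank, the map $H^2_b(\Pi,\R)\to H^2(\Pi,\R)$ is injective (Burger and Monod \cite[Theorem 21]{BM}).
The cocycle $c$ is continuous and bounded, and it has no continuous trivializer on $H$. So it is nontrivial on $\Pi$.

Otherwise the real rank is one. Since $\pi_1(H)$ is infinite, the symmetric space of $H$ is a complex ball $B^m$.
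By the van Est isomorphism, $c$ is represented by a nonzero multiple of the invariant K\"ahler form $\theta$.
We must show that $\theta$ is not exact on $Y=\Pi\backslash B^m$. This is clear if $Y$ is compact.

If $Y$ is not compact, then $\bH$ is isotropic over $\Q$ and $H$ has no compact factors. So $m=1$ would force
$\bH=\SL_2$, and therefore $m\ge2$. On each cusp $\theta$ has a bounded primitive, namely a multiple of $d^c$ of the
Busemann function. Hence $\theta=\theta'+d\beta$, where $\theta'$ has compact support and $\beta$, $d\beta$ are bounded.
The manifold $Y$ is complete and has finite volume, so the Stokes formula applies to bounded forms with bounded
differential. It gives
$$
\int_Y\theta\wedge(\theta')^{m-1}=\int_Y\theta^m>0.
$$
As $(\theta')^{m-1}$ is closed and compactly supported, $\theta$ is not exact. \qed

\smallskip

{\sc Proof of Corollary \ref{cor:tori}.}
For a multiple of a rational form, $\bG$ is the split group $\Sp_{2n}$. For $n\ge2$ take $\bH=\bG$. For $n=1$ there is
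no suitable $\bH$.

Now let $\omega=\sum a_i\,dx_i\wedge dy_i$. If two of the $a_i$ are commensurable, then $\bG$ contains the group $\Sp_4$ of
the corresponding four-dimensional factor, and we take it as $\bH$.

Otherwise choose a $\Q$-linear map $\ell:\R\to\Q$ with all $\ell(a_i)\ne0$. The group $\bG$ preserves $\omega$ and
$\omega'=\sum\ell(a_i)\,dx_i\wedge dy_i$. So it commutes with the operator $\omega^{-1}\omega'$, whose eigenvalues $\ell(a_i)/a_i$
on the coordinate planes are distinct. Thus $\bG(\Z)=\SL(2,\Z)^n$. On this group $c$ is the sum of the cocycles of the
factors, and each of them is trivial. \qed

\punct{Proof of Theorem \ref{th:symmetric}.}
The Bergman metric is K\"ahler--Einstein, so $c_1(M)=\mu[\omega]$ with $\mu<0$. Hence $\fb=\mu p$. By the hard Lefschetz
theorem, $p$ is nondegenerate. So if $b_1(M)>0$, then $\Per(M)=\R$ by Theorem \ref{th:identity}.a.

Let $b_1(M)=0$. Then $n\ge2$, and $\mathrm{Out}(\Pi)$ is finite by Mostow rigidity \cite{Mos}. It suffices to prove
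triviality on the kernel $\mathcal T$ of $\Symp(M)\to\mathrm{Out}(\Pi)$. The centre of $\Pi$ is trivial, so each
$g\in\mathcal T$ has a unique lift $\wt g$ to $D$ that commutes with $\Pi$. Thus $\mathcal T$ acts by the symplectomorphisms
$(x,y)\mapsto(x,\wt gy)$ on
$$
X=\Pi\backslash(\ov D\times D).
$$
Here the bar denotes the conjugate complex structure, and the symplectic form is $(-\omega)\oplus\omega$.

\begin{lemma}
The manifold $X$ is cotangent-like, with the diagonal $M$ as $N$.
\end{lemma}

{\sc Proof.} Let $k$ be the Bergman kernel of $D$ in the Harish-Chandra realization. It has no zeros, and
$\omega=i\partial\ov\partial\ln k(y,y)$. Calabi's diastasis
$$
\delta(x,y)=\ln\frac{k(x,x)\,k(y,y)}{|k(y,x)|^2}
$$
is invariant under the diagonal action of $\mathrm{Aut}(D)$. Since $k(y,x)$ is holomorphic on $\ov D\times D$, the function
$\delta$ is a K\"ahler potential on $X$.

We have $\delta(0,y)=-\sum\nu_j\ln(1-t_j^2)$, where the $t_j$ are the singular values of $y$ and the $\nu_j$ are positive
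constants. This function is proper and has positive radial derivative for $y\ne0$. By homogeneity, $\delta$ is proper on
$X$, and its critical set is the diagonal $\{\delta=0\}$. Its sublevel sets are bundles over $M$ with star-shaped fibres,
so they deformation retract onto the diagonal.

Put $\lambda=\frac i2(\ov\partial-\partial)\delta$. This form vanishes at the points of the diagonal. Its Liouville field is a
positive multiple of the gradient of $\delta$. So the sublevel sets are Liouville domains. For large $t$, the time $-t$
Liouville flow takes a given sublevel set into a Weinstein tubular neighbourhood of the diagonal. The Weinstein chart is
exact, since both Liouville forms vanish on $M$. Compose the flow, the chart, and the dilation of $T^*M$ by $e^t$.
This is the required embedding. \qed

\smallskip

The action of $\mathcal T$ on $X$ is exact, because $H^1(X,\R)=H^1(M,\R)=0$. Given $\varrho:\pi_1(\Sigma)\to\mathcal T$, form $\cX$.
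The two coordinates define maps $\pr_1:\cX\to M$ and $\pr_2:\cX\to E_\varrho$. The second has fibre $D$, so it is a homotopy
equivalence. Lemma \ref{l:grading} gives
$$
\pr_2^*\,c_1(T^vE_\varrho)=\pr_1^*\,c_1(M).
$$
Since $\dim M=2n$, it follows that $c_1(T^vE_\varrho)^{n+1}=0$.

The class $[\Omega]-c_1(T^vE_\varrho)/\mu$ vanishes on the fibres. As $H^1(M,\R)=0$, it is pulled back from $\Sigma$. Such a class
does not affect $F$. So $F(E_\varrho)$ is a multiple of $\int c_1(T^vE_\varrho)^{n+1}=0$. For a flat fibration $K=F$. By
Proposition \ref{pr:flat}, all periods of $C$ on $\mathcal T$ vanish. \qed

\begin{thebibliography}{99}

\bibitem{Abo} M. Abouzaid, {\it Nearby Lagrangians with vanishing Maslov class are homotopy equivalent},
Invent. Math. 189 (2012), 251--313.

\bibitem{AS} M. Abouzaid, P. Seidel, {\it An open string analogue of Viterbo functoriality},
Geom. Topol. 14 (2010), 627--718.

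\bibitem{Ban} A. Banyaga, {\it Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme
symplectique}, Comment. Math. Helv. 53 (1978), 174--227.

\bibitem{BM} M. Burger, N. Monod, {\it Continuous bounded cohomology and applications to rigidity theory},
Geom. Funct. Anal. 12 (2002), 219--280.

\bibitem{DR} T. Diez, T. S. Ratiu, {\it Norm-squared of the momentum map in infinite dimensions with applications
to K\"ahler geometry and symplectic connections}, arXiv:2405.13308.

\bibitem{DG} J. L. Dupont, A. Guichardet, {\it \`A propos de l'article ``Sur la cohomologie r\'eelle des groupes de
Lie simples r\'eels''}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 293--295.

\bibitem{EE} C. J. Earle, J. Eells, {\it A fibre bundle description of Teichm\"uller theory},
J. Differential Geom. 3 (1969), 19--43.

\bibitem{FS} A. Fujiki, G. Schumacher, {\it The moduli space of extremal compact K\"ahler manifolds and generalized
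Weil--Petersson metrics}, Publ. RIMS 26 (1990), 101--183.

\bibitem{FSS} K. Fukaya, P. Seidel, I. Smith, {\it Exact Lagrangian submanifolds in simply-connected cotangent
bundles}, Invent. Math. 172 (2008), 1--27.

\bibitem{Har} J. Harer, {\it The second homology group of the mapping class group of an orientable surface},
Invent. Math. 72 (1983), 221--239.

\bibitem{K1} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita, M. Mimura, {\it Non-extendablity of Shelukhin's
quasimorphism and non-triviality of Reznikov's class}, arXiv:2503.09455.

\bibitem{K2} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita, M. Mimura, {\it Flux homomorphism and bilinear form
constructed from Shelukhin's quasimorphism}, arXiv:2503.10283.

\bibitem{KM} D. Kotschick, S. Morita, {\it Signatures of foliated surface bundles and the symplectomorphism groups
of surfaces}, Topology 44 (2005), 131--149.

\bibitem{Kra} T. Kragh, {\it Parametrized ring-spectra and the nearby Lagrangian conjecture}, with an appendix by
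M. Abouzaid, Geom. Topol. 17 (2013), 639--731.

\bibitem{McD} D. McDuff, {\it Enlarging the Hamiltonian group}, arXiv:math/0503268.

\bibitem{McD2} D. McDuff, {\it The symplectomorphism group of a blow up}, Geom. Dedicata 132 (2008), 1--29.

\bibitem{MS} D. McDuff, D. Salamon, {\it Introduction to symplectic topology}, 3rd ed., Oxford University Press, 2017.

\bibitem{Mon} N. Monod, {\it Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758,
Springer, 2001.

\bibitem{Mos} G. D. Mostow, {\it Strong rigidity of locally symmetric spaces}, Princeton University Press, 1973.

\bibitem{Nad} D. Nadler, {\it Microlocal branes are constructible sheaves}, Selecta Math. 15 (2009), 563--619.

\bibitem{Ner} Yu. A. Neretin, {\it Central extensions of groups of symplectomorphisms}, Moscow Math. J. 6 (2006),
703--729; arXiv:math/0406213. Numbering refers to the arXiv version.

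\bibitem{PR} V. Platonov, A. Rapinchuk, {\it Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Py} P. Py, {\it Quasi-morphismes et invariant de Calabi}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 177--195.

\bibitem{Rez} A. Reznikov, {\it Continuous cohomology of the group of volume-preserving and symplectic diffeomorphisms,
measurable transfer and higher asymptotic cycles}, Selecta Math. 5 (1999), 181--198.

\bibitem{Ric} I. Richards, {\it On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963),
259--269.

\bibitem{Sei} P. Seidel, {\it Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000), 103--149.

\bibitem{She} E. Shelukhin, {\it The Action homomorphism, quasimorphisms and moment maps on the space of compatible
almost complex structures}, Comment. Math. Helv. 89 (2014), 69--123.

\end{thebibliography}

\end{document}
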